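# A short proof that well-ordering interactions have Seidl minimizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carvalho Corso proved that the Seidl plan solves the one-dimensional multimarginal transport problem, for every number of particles and every non-atomic marginal, exactly when the pair interaction is well-ordering. He also proved that the symmetric minimizer is unique in the strict case. We give a short proof of the whole theorem. A single exchange shows that two independent samples of an optimal plan interlace almost surely. Counting the points of one sample in a gap of the other shows that each gap has mass $1/n$, and this determines the plan up to symmetrization.

## 1. The theorem

Let $I\subset\mathbb R$ be a closed interval with non-empty interior. Let $w:I\times I\to\mathbb R\cup\{+\infty\}$ be symmetric, lower semicontinuous and bounded below. Let $\rho$ be a non-atomic probability measure on $I$, and let $n\ge2$ (the case $n=1$ is trivial).

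A *plan* is a probability measure on $I^n$ all of whose marginals equal $\rho$. Write $\Pi(\rho)$ for the set of plans, and put
$$
c(x)=\sum_{i\ne j}w(x_i,x_j),\qquad C(\gamma)=\int c\,d\gamma,\qquad F_{\rm OT}(\rho)=\inf_{\gamma\in\Pi(\rho)}C(\gamma).
$$
The *symmetrization* $\gamma^{\rm sym}$ of a plan $\gamma$ is its average over all permutations of the coordinates. It is a plan with the same cost. It is determined by the law of the sorted sample $X_{(1)}\le\dots\le X_{(n)}$, where $X$ has law $\gamma$.

**Well-ordering.** Four points $z_1\le z_2\le z_3\le z_4$ of $I$ can be divided into two pairs in three ways. The cost of such a pairing is the sum of $w$ over its two pairs. We call $\{z_1,z_3\},\{z_2,z_4\}$ the *crossing* pairing. Following [1, Definition 2.1]:

- $w$ is *well-ordering* if the crossing pairing is always a cheapest one.
- $w$ is *strictly well-ordering* if, in addition, whenever the crossing pairing has finite cost, every pairing not containing the pair $\{z_1,z_3\}$ is strictly more expensive. Here pairs are compared as multisets of values.

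**The Seidl plan.** Divide $I$ into $n$ consecutive intervals of mass $1/n$. The Seidl map $T$ transports $\rho$ on each interval increasingly to $\rho$ on the next one, and on the last interval to the first. The Seidl plan is
$$\gamma_\rho=(\mathrm{id},T,\dots,T^{n-1})_\#\rho .$$

Let $G$ be the distribution function of $\rho$, and let $Q(s)=\min\{t:G(t)\ge s\}$ for $0<s<1$. Since $G$ is continuous, $G(Q(s))=s$. Moreover, if $\xi$ has law $\rho$, then $G(\xi)$ is uniform on $(0,1)$ and $Q(G(\xi))=\xi$ almost surely.

In this notation, $T(t)=Q\big((G(t)+\tfrac1n)\bmod 1\big)$ for $\rho$-almost every $t$. Sorting $(\xi,T\xi,\dots,T^{n-1}\xi)$ and setting $\Theta=nG(\xi)\bmod 1$, we see that the sorted sample of $\gamma_\rho$ is
$$
\Big(Q\big(\tfrac{\Theta+i-1}{n}\big)\Big)_{i=1}^n,\qquad \Theta\text{ uniform on }(0,1). \tag{1}
$$

> **Theorem.**
>
> **(a)** If $w$ is strictly well-ordering and $F_{\rm OT}(\rho)<\infty$, then a plan $\gamma$ is a minimizer if and only if $\gamma^{\rm sym}=\gamma_\rho^{\rm sym}$. In particular, $\gamma_\rho^{\rm sym}$ is the unique symmetric minimizer.
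>
> **(b)** If $w$ is well-ordering, then $\gamma_\rho$ is a minimizer for every $n$ and every non-atomic $\rho$.
>
> **(c)** If $w$ is continuous as a map into $\mathbb R\cup\{+\infty\}$, and $\gamma_\rho$ is a minimizer for $n=2$ and every non-atomic $\rho$, then $w$ is well-ordering.

This contains the main theorem of Carvalho Corso [1, Theorem 2.2]. There $I$ is compact, $w$ is continuous (hence bounded below), and $F_{\rm OT}(\rho)$ is assumed finite for all non-atomic $\rho$. The results of [1] on the semiclassical limit are separate and are not treated here.

## 2. Previous work and what is new

Seidl [2] proposed the plan $\gamma_\rho$. Colombo, De Pascale and Di Marino [3] proved its optimality when $w$ is a convex decreasing function of the distance, with uniqueness in the strictly convex case. Carvalho Corso [1] found the exact condition on $w$. His is the only earlier proof of the general theorem that I know. Its sufficiency part follows the scheme of [3] and has four ingredients:

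1. The alternating splitting of $2n$ points into two $n$-tuples is the cheapest one, with a description of the equality cases [1, Proposition 3.1]. The proof uses a cumulative counting function, a matching constructed between its maxima, simultaneous swaps at these maxima, and induction on its oscillation [1, Lemmas 3.2–3.4].
2. Supports of optimal plans are $c$-cyclically monotone.
3. Optimal plans avoid the set where two coordinates coincide, a fact taken from [3].
4. The optimal plan is decomposed into blocks, and a two-marginal monotone transport theorem is applied to each pair of blocks [1, Lemma 3.5].

The contribution of this note is a simpler proof, with two new steps.

- **One exchange replaces ingredient 1.** We put the points on a circle, cut it between two neighbours from the same tuple, and take coordinatewise minima and maxima. No iteration is needed.
- **Two independent samples replace ingredients 2–4.** The samples interlace almost surely, and taking expectations gives formula (1) directly.

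Besides elementary probability, we use only the existence of a minimizer, which follows from weak compactness. The slightly weaker hypotheses in the Theorem require no extra work.

Several ideas are borrowed. The importance of interlacing was recognized in [3]. Approximation by strict interactions, and the use of $n=2$ for necessity, both appear in [1]. The min/max exchange is the classical device behind Aubry's crossing lemma [4]. Lam, Postnikov and Pylyavskyy [5] combine it with shifts to obtain inequalities for alternating splittings in the theory of Schur functions. On distinct points, well-ordering is Kalmanson's four-point condition [6] for $-w$, which is well known to depend only on the cyclic order.

## 3. The exchange

**Lemma.** *Let $w$ be strictly well-ordering. Let $x,y\in I^n$ satisfy $c(x)+c(y)<\infty$ and $x_i\ne y_j$ for all $i,j$. Colour the entries of $x$ red and those of $y$ blue, and list all $2n$ entries in non-decreasing order. If the colours do not alternate, then the entries can be split into two $n$-tuples $u,v$ with*
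$$c(u)+c(v)<c(x)+c(y).$$

*Proof.* Place the entries, in the listed order, at $2n$ distinct positions around a circle. For any four entries, the crossing pairing is the one whose two chords cross.

Some two neighbours have the same colour, say red. Cut the circle between them and read once around it. This gives a linear order $\prec$ on the entries whose first and last elements are red. Let
$$r_1\prec\dots\prec r_n,\qquad b_1\prec\dots\prec b_n$$
be the red and the blue entries. Let $u_i$ be the earlier and $v_i$ the later of $r_i,b_i$. We claim that, for $i<j$,
$$
w(u_i,u_j)+w(v_i,v_j)\le w(r_i,r_j)+w(b_i,b_j), \tag{2}
$$
with strict inequality if $u_i$ and $u_j$ have different colours. The right side is finite by assumption.

If $u_i$ and $u_j$ have the same colour, the two sides of (2) consist of the same terms.

Otherwise $v_i$ and $u_j$ are the $i$-th and $j$-th entries of one colour, so
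$$u_i\prec v_i\prec u_j\prec v_j .$$
Hence the chords $u_iu_j$ and $v_iv_j$ cross, which gives (2). Each pair on the left of (2) contains a red and a blue value, and no value is both red and blue. So neither of these pairs equals a pair on the right, and the inequality is strict.

Since $r_1$ is first and $r_n$ is last, $u_1=r_1$ is red and $u_n=b_n$ is blue. Thus (2) is strict for $(i,j)=(1,n)$. Summing (2) over $i<j$ proves the lemma. $\square$

## 4. Proof of the Theorem

### Part (a)

The set $\Pi(\rho)$ is tight and weakly closed, so it is weakly compact by Prokhorov's theorem. The functional $C$ is weakly lower semicontinuous, because $c$ is lower semicontinuous and bounded below. Hence a minimizer exists. Since symmetrization preserves cost, it suffices to show that the sorted sample of every minimizer has the law (1).

Let $\gamma$ be a minimizer, and let $X,Y$ be independent with law $\gamma$.

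**Step 1: $X$ and $Y$ interlace.** Among the finitely many splittings of their $2n$ entries into two $n$-tuples, let $(U,V)$ be a cheapest one. To make the choice measurable, take the first such splitting in a fixed list. Then
$$
c(U)+c(V)\le c(X)+c(Y). \tag{3}
$$
Choose one of $U,V$ by a fair coin and permute its entries uniformly at random. Call the result $Z$. Given $(X,Y)$, each coordinate of $Z$ is a uniform choice among the $2n$ entries of $X$ and $Y$. Each of these entries has law $\rho$, so the law of $Z$ is a plan. By minimality,
$$
\mathbb E[c(U)+c(V)]=2\,\mathbb E\,c(Z)\ \ge\ 2\,C(\gamma)=\mathbb E[c(X)+c(Y)].
$$
The right side is finite. Therefore, almost surely, both sides of (3) are finite and equal, so $(X,Y)$ is itself a cheapest splitting.

Also, almost surely $X_i\neq Y_j$ for all $i,j$, because $X,Y$ are independent and $\rho$ has no atoms. By the Lemma, the entries of $X$ and $Y$ alternate almost surely.

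**Step 2: counting.** Let $1\le i<n$. By Step 1, exactly one entry of $Y$ lies in the interval $(X_{(i)},X_{(i+1)})$. Each $Y_j$ has law $\rho$ and is independent of $X$. Hence, almost surely,
$$
1=\sum_{j=1}^n\mathbb P\big(X_{(i)}<Y_j<X_{(i+1)}\,\big|\,X\big)=n\big(G(X_{(i+1)})-G(X_{(i)})\big).
$$
Setting $\Theta=nG(X_{(1)})\ge 0$, we obtain
$$G(X_{(i)})=\frac{\Theta+i-1}{n},\qquad i=1,\dots,n.$$
For $0<t\le1$, the number of indices $j$ with $G(X_j)<t/n$ is therefore $1$ if $\Theta<t$, and $0$ otherwise. Each $G(X_j)$ is uniform on $(0,1)$, so taking expectations gives
$$\mathbb P(\Theta<t)=n\cdot\frac tn=t.$$
Thus $\Theta$ is uniform on $(0,1)$. Finally, $Q(G(X_j))=X_j$ almost surely for every $j$, so the sorted sample of $\gamma$ is given by (1). $\square$

### Part (b)

The interaction $w_0(x,y)=e^{-|x-y|}$ is strictly well-ordering. To see this, take $z_1\le z_2\le z_3\le z_4$ and put $p_k=e^{-(z_{k+1}-z_k)}\in(0,1]$. The pairings $\{z_1,z_2\},\{z_3,z_4\}$ and $\{z_1,z_4\},\{z_2,z_3\}$ exceed the crossing pairing in cost by
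$$
(1-p_2)(p_1+p_3)\ge0\qquad\text{and}\qquad p_2(1-p_1)(1-p_3)\ge0,
$$
respectively. The first excess vanishes only if $z_2=z_3$. The second vanishes only if $z_1=z_2$ or $z_3=z_4$. In each of these cases, the pairing in question contains $\{z_1,z_3\}$.

Adding the inequalities for $w$ and $w_0$ shows that $w+\varepsilon w_0$ is strictly well-ordering for every $\varepsilon>0$. Let $C_\varepsilon$ be its cost functional. Let $\gamma$ be a plan with $C(\gamma)<\infty$; if there is none, there is nothing to prove. Since $0\le w_0\le1$, part (a) applies to $C_\varepsilon$ and gives
$$
C(\gamma_\rho)\le C_\varepsilon(\gamma_\rho)\le C_\varepsilon(\gamma)\le C(\gamma)+\varepsilon\, n(n-1).
$$
Let $\varepsilon\downarrow0$. $\square$

### Part (c)

By continuity, it suffices to consider $z_1<z_2<z_3<z_4$ in the interior of $I$. Take $\delta>0$ so small that the intervals $[z_k,z_k+\delta]$ are disjoint and lie in $I$. Let $K$ and $S$ be independent and uniform on $\{1,2,3,4\}$ and $[0,\delta]$, respectively. Let $\rho$ be the law of $z_K+S$, which is non-atomic.

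Regard a pairing as a fixed-point-free involution $\tau$ of $\{1,2,3,4\}$. The law $\gamma^\tau$ of $(z_K+S,\,z_{\tau(K)}+S)$ is a plan for $n=2$. For the crossing pairing $\tau_0=(1\,3)(2\,4)$, this plan is $\gamma_\rho$. So $C(\gamma^{\tau_0})\le C(\gamma^\tau)$ for every $\tau$.

By continuity of $w$, as $\delta\downarrow0$,
$$
C(\gamma^\tau)=\frac12\sum_{k=1}^4\mathbb E\,w(z_k+S,z_{\tau(k)}+S)\ \longrightarrow\ \frac12\sum_{k=1}^4w(z_k,z_{\tau(k)}),
$$
whether the limit is finite or $+\infty$. The limit is the cost of the pairing $\tau$. Hence the crossing pairing is a cheapest one. $\square$
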